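\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\let\eps\varepsilon
\let\rho\varrho
\def\Pr{\mathbf{P}}
\def\Exp{\mathbf{E}}
\def\RG{\mathbb{G}}
\def\dd{\,\mathsf{d}}
\def\essinf{\mathrm{ess\,inf\,}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the clique formula for dense inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dole\v zal, Hladk\'y and M\'ath\'e found the asymptotic clique number of the random graph $\RG(n,W)$ for every graphon $W$ bounded away from zero. We give a short, self-contained proof of their theorem. One inequality yields the upper bound and, after a greedy deletion of vertices, also controls the second moment. The only probabilistic tools are the inequalities of Markov and Cauchy--Schwarz. Together with Talagrand's inequality, the same argument determines the independence number of $\RG(n,p\cdot W)$ for $1/n\ll p\ll 1$.
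\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\omega(G)$ denote the number of vertices in a largest clique of a graph $G$. One of the classical facts about the Erd\H{o}s--R\'enyi random graph, due to Grimmett and McDiarmid~\cite{GM} and to Matula~\cite{Matula}, is that for constant $p\in(0,1)$,
\begin{equation}\label{eq:Gnp}
\omega(\RG(n,p))=(1+o(1))\,\frac{2\log n}{\log(1/p)}
\end{equation}
asymptotically almost surely (a.a.s.), that is, with probability tending to one. All logarithms are natural.

A \emph{graphon} on a probability space $(\Omega,\nu)$ is a measurable map $W\colon\Omega^2\to[0,1]$ with $W(x,y)=W(y,x)$. Following Lov\'asz and Szegedy~\cite{LS}, one associates with it a random graph $\RG(n,W)$ on $[n]=\{1,\ldots,n\}$. The vertices receive independent positions $x_1,\ldots,x_n$ with law $\nu$. Given the positions, the edges appear independently, $ij$ with probability $W(x_i,x_j)$. A constant graphon gives back $\RG(n,p)$. Dole\v zal, Hladk\'y and M\'ath\'e~\cite{DHM} generalized~\eqref{eq:Gnp} to all graphons bounded away from zero. The purpose of this paper is to prove their theorem with little more effort than~\eqref{eq:Gnp} itself requires.

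\subsection{Related literature}

McKinley~\cite{McK} studied graphons that approach~$1$, where cliques of polynomial order may occur. Bogerd, Castro and van der Hofstad~\cite{BCH} proved two-point concentration of the clique number in rank-one models. In their work on the chromatic number, Martinsson, Panagiotou, Su and Truji\'c~\cite{MPST} and Isaev and Kang~\cite{IK} found independent sets with prescribed block proportions in the stochastic block model. For a general measurable graphon, the only earlier proof of the clique formula that we know of is the original one.

\section{Our contribution}\label{sec:contribution}

For a graphon $W$ with $\essinf W>0$, put
\begin{equation}\label{eq:kappa}
\kappa(W)=\sup_h\frac{2\|h\|_1^2}{\int_{\Omega^2}h(x)h(y)\log\bigl(1/W(x,y)\bigr)\dd\nu^2}\;,
\end{equation}
where $h$ runs through the nonnegative functions in $L^1(\Omega)$, with the conventions $0/0=0$ and $a/0=+\infty$ for $a>0$. We prove the following.

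\begin{theorem}[{Dole\v zal, Hladk\'y and M\'ath\'e~\cite[Theorem~2.5]{DHM}}]\label{thm:main}
Let $W$ be a graphon with $\essinf W>0$.
\begin{itemize}
\item If $\kappa(W)$ is finite, then $\omega(\RG(n,W))/\log n\to\kappa(W)$ in probability.
\item If $\kappa(W)$ is infinite, then $\omega(\RG(n,W))/\log n\to+\infty$ in probability.
\end{itemize}
\end{theorem}

The difficulty is in the lower bound. Give the pair $ij$ the weight $\log(1/W(x_i,x_j))$. Formula~\eqref{eq:kappa} concerns only the total weight of a prospective clique, whereas the second moment method needs a bound on the weight of each of its subsets. In~\cite[Section~7]{DHM} this gap is closed in three stages. The first is a quantitative perturbation analysis of near-optimizers of~\eqref{eq:kappa}. The second is the passage to a subgraphon on which an auxiliary parameter $\xi$ is nearly optimal. The third transfers $\xi$ to random samples by the sampling lemma for the cut distance.

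We replace all three stages by Lemma~\ref{lem:light}. Every vertex set has at least a certain weight, depending only on its size, and we call the surplus its \emph{excess}. A sample from a nearly optimal density has small excess by Markov's inequality. Deleting a vertex of large weighted degree uses up a definite amount of excess. So a few deletions remove all large degrees, and this bounds the weights of all subsets at once. No graph limit theory or differentiation theorem is used, and the case $\kappa(W)=+\infty$ needs no separate treatment.

Two ideas come from~\cite{DHM} and are proved afresh here. One is the inequality in Lemma~\ref{lem:excess}, obtained there from approximate continuity in the proof of Proposition~3.8. The other is to count each clique with the reciprocal of its probability, as in their Lemma~7.9. Deleting vertices of large degree is a standard device of extremal graph theory, and the principle that optimal weightings are regular is familiar from the work of Motzkin and Straus~\cite{MS}.

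The proof occupies Sections~\ref{sec:prelim}--\ref{sec:proof}. In Section~\ref{sec:concluding} we apply it to a question from~\cite{DHM} on sparse graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

A \emph{kernel} is a symmetric measurable function $L\colon\Omega^2\to[0,M]$, where $M<\infty$. A \emph{density} is a measurable function $h\ge0$ on $\Omega$ with $\int h\dd\nu=1$. We write
\[
I(h)=\int_{\Omega^2}L(x,y)h(x)h(y)\dd\nu^2
\qquad\text{and}\qquad
m=m(L)=\inf\{I(h):h\text{ is a density}\}\;.
\]
Bounded densities give the same infimum: truncate $h$ at a large height, normalize, and use monotone convergence.

Given positions $x_i\in\Omega$, the \emph{weight} and the \emph{excess} of a finite set $S$ of vertices are
\[
L(S)=\sum_{i,j\in S,\ i<j}L(x_i,x_j)
\qquad\text{and}\qquad
\Delta(S)=L(S)-\tfrac12\bigl(m|S|^2-M|S|\bigr)\;.
\]
A set $A$ is \emph{$D$-light} if $L(C)\le D|C|$ for every $C\subseteq A$.

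\subsection{An alternative formula for $\kappa(W)$}\label{ssec:kappa}

Let $\essinf W>0$. A change of $W$ on a null set affects neither $\kappa(W)$ nor the law of $\RG(n,W)$. We may therefore assume that $W=e^{-L}$ for a kernel $L$. The ratio in~\eqref{eq:kappa} is invariant under scaling of $h$, so
\[
\kappa(W)=2/m\;.
\]
Given the positions, a set $S$ is a clique of $\RG(n,W)$ with probability $e^{-L(S)}$.

\section{Tools for the proof of Theorem~\ref{thm:main}}\label{sec:tools}

Throughout this section, $L\colon\Omega^2\to[0,M]$ is an arbitrary kernel.

\subsection{The excess is nonnegative}

\begin{lemma}\label{lem:excess}
For every $k\ge1$ and $\nu^k$-almost all $(x_1,\ldots,x_k)$, every $S\subseteq[k]$ has $\Delta(S)\ge0$.
\end{lemma}

\begin{proof}
As $k$ is arbitrary and $\Delta(\emptyset)=0$, it is enough to consider $S=[k]$. Take sets $B_1,\ldots,B_k\subseteq\Omega$ of positive measure and let $h_i=\mathbf 1_{B_i}/\nu(B_i)$. The mean of $h_1,\ldots,h_k$ is a density, so
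\[
mk^2\le\sum_{i,j}\int L(x,y)h_i(x)h_j(y)\dd\nu^2
\le Mk+2\sum_{i<j}\int L(x,y)h_i(x)h_j(y)\dd\nu^2\;.
\]
The last sum is the average of $L([k])$ over $B_1\times\cdots\times B_k$. Hence the bounded function $\Delta([k])$ has a nonnegative integral over every measurable box, and so over every finite disjoint union of boxes. By the monotone class theorem, the same holds for every measurable subset of $\Omega^k$. In particular, the set $\{\Delta([k])<0\}$ is null.
\end{proof}

\subsection{Samples from nearly optimal densities are light}

\begin{lemma}\label{lem:light}
Let $\eps\in(0,1)$, let $h$ be a density with $I(h)\le m+\eps^3$, and let $k>M/\eps^3$. If $x_1,\ldots,x_k$ are independent with density $h$, then with probability at least $1-\eps$ the set $[k]$ is $D$-light for $D=\bigl(\frac m2+(M+1)\eps\bigr)k$.
\end{lemma}

\begin{proof}
The law of the sample is absolutely continuous with respect to $\nu^k$. By Lemma~\ref{lem:excess} we may thus assume that all excesses are nonnegative. Since
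\[
\Exp[\Delta([k])]=\binom k2I(h)-\tfrac12(mk^2-Mk)\le\tfrac12(\eps^3k^2+Mk)\le\eps^3k^2\;,
\]
Markov's inequality gives $\Delta([k])\le\eps^2k^2$ with probability at least $1-\eps$. Suppose that this happens.

Start from $S=[k]$. As long as some $i\in S$ has weighted degree $\sum_{j\in S\setminus\{i\}}L(x_i,x_j)>(m+\eps)k$, delete it from $S$. A deletion lowers $L(S)$ by more than $(m+\eps)k$ and lowers $\frac12(m|S|^2-M|S|)$ by at most $mk$. It therefore lowers $\Delta(S)$ by more than $\eps k$. As the excess stays nonnegative, the set $R$ of all deleted vertices has $|R|\le\eps k$.

Now let $C\subseteq[k]$. Inside $C\setminus R$ all weighted degrees are at most $(m+\eps)k$, and at most $|R||C|$ pairs in $C$ meet $R$. Consequently
\[
L(C)\le\tfrac12(m+\eps)k|C|+M\eps k|C|\le D|C|\;.\qedhere
\]
\end{proof}

\subsection{Light sets yield cliques}

\begin{lemma}\label{lem:second}
Let $h$ be a density bounded by $H$, let $1\le k\le n$, and let $D\ge0$. Denote by $\rho$ the probability that $[k]$ is $D$-light when its positions are independent with density $h$. Then
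\[
\Pr\bigl[\omega(\RG(n,e^{-L}))\ge k\bigr]\ge\rho^2\exp\bigl(-He^Dk^2/n\bigr)\;.
\]
\end{lemma}

\begin{proof}
Sample $\RG(n,e^{-L})$, so that the positions now have law $\nu$. For a $k$-set $A\subseteq[n]$ let
\[
Y_A=\mathbf 1[A\text{ is a $D$-light clique}]\cdot e^{L(A)}\prod_{i\in A}h(x_i)\;,
\]
and let $Y$ be the average of $Y_A$ over all $k$-sets. The factor $e^{L(A)}$ cancels the conditional probability that $A$ is a clique, and the product changes the law of its positions to $h\dd\nu$. Thus $\Exp[Y]=\rho$.

Put $t=He^D$ and consider $k$-sets $A,B$ with $A\cap B=C$. Given the positions, both are cliques with probability $e^{-L(A)-L(B)+L(C)}$. If $A$ is $D$-light then $L(C)\le D|C|$, and otherwise $Y_A=0$. Hence
\[
\Exp[Y_AY_B\mid x_1,\ldots,x_n]\le e^{D|C|}\prod_{i\in A}h(x_i)\prod_{i\in B}h(x_i)\le t^{|C|}\prod_{i\in A\cup B}h(x_i)\;,
\]
which gives $\Exp[Y_AY_B]\le t^{|C|}$. For fixed $A$ and $C\subseteq A$, the proportion of $k$-sets $B$ that contain $C$ is at most $(k/n)^{|C|}$. Therefore
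\[
\Exp[Y^2]\le\sum_{\ell=0}^k\binom k\ell\Bigl(\frac{tk}n\Bigr)^\ell=\Bigl(1+\frac{tk}n\Bigr)^k\le e^{tk^2/n}\;.
\]
By the Cauchy--Schwarz inequality, $\rho^2\le\Exp[Y^2]\,\Pr[Y>0]$. Finally, $Y>0$ implies that there is a clique of order $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $W=e^{-L}$ and $\kappa(W)=2/m$ as in Section~\ref{ssec:kappa}.

\subsection{Upper bound}

Suppose that $\kappa(W)<+\infty$ and let $k=\lceil\kappa(W)\log n\rceil$, so that $e^{mk/2}\ge n$. Lemma~\ref{lem:excess} and the union bound give
\[
\Pr[\omega(\RG(n,W))\ge k]\le\frac{n^k}{k!}\,e^{-mk^2/2+Mk/2}\le\frac{e^{Mk/2}}{k!}\longrightarrow0\;.
\]
So a.a.s.\ $\omega(\RG(n,W))<\kappa(W)\log n$.

\subsection{Lower bound}

Fix a real number $c$ with $0<c<\kappa(W)$ and let $k=\lceil c\log n\rceil$. Since $cm/2<1$, every sufficiently small $\eps>0$ satisfies
\[
\beta:=c\bigl(\tfrac m2+(M+1)\eps\bigr)<1\;.
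\]
Fix such an $\eps$ and a bounded density $h$ with $I(h)\le m+\eps^3$. For large $n$, Lemma~\ref{lem:light} lets us apply Lemma~\ref{lem:second} with $D=\beta\log n+O(1)$ and $\rho\ge1-\eps$. We get
\[
\Pr[\omega(\RG(n,W))\ge c\log n]\ge(1-\eps)^2\exp\bigl(-O(n^{\beta-1}\log^2n)\bigr)\longrightarrow(1-\eps)^2\;.
\]
The left-hand side does not depend on $\eps$, so it tends to $1$. As $c<\kappa(W)$ was arbitrary, both parts of the theorem follow.\qed

\section{Concluding remarks}\label{sec:concluding}

\subsection{Sparse inhomogeneous random graphs}

Let $\alpha(G)$ be the independence number of $G$. Frieze~\cite{Frieze} determined $\alpha(\RG(n,p))$ asymptotically down to $p\gg1/n$, and~\cite[Section~9.2]{DHM} asks for an inhomogeneous version. For bounded $W$, which we may rescale to be a graphon, the lemmas above supply one. Here $m(W)$ is the infimum from Section~\ref{sec:prelim} for the kernel $W$ itself.

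\begin{theorem}\label{thm:sparse}
Let $W$ be any graphon, and let $p=p_n$ satisfy $p\to0$ and $np\to\infty$. Then, in probability,
\[
\frac{p\,\alpha(\RG(n,p\cdot W))}{\log(np)}\longrightarrow\frac2{m(W)}\in(0,+\infty]\;.
\]
\end{theorem}

We use Frieze's idea of amplifying a weak second moment bound by concentration, in the form given in~\cite[Section~7.1]{JLR}. It relies on the following case of Talagrand's inequality~\cite[Theorem~2.29]{JLR}. Let $Z$ be a function of finitely many independent random variables. Suppose that changing one variable changes $Z$ by at most $1$, and that whenever $Z\ge k$, the values of some at most $k$ variables force $Z\ge k$. Then
\begin{equation}\label{eq:Talagrand}
\Pr[Z\le(1-\delta)k]\cdot\Pr[Z\ge k]\le e^{-\delta^2k/4}\qquad\text{for every }\delta>0\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Put $d=np$, $m=m(W)$ and $Z=\alpha(\RG(n,p\cdot W))$, and let $n$ be large. The complement of $\RG(n,p\cdot W)$ has the law of $\RG(n,e^{-L_n})$, where
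\[
pW\le L_n:=-\log(1-pW)\le\frac p{1-p}\,W\;.
\]
We apply Lemmas~\ref{lem:excess} and~\ref{lem:light} to the kernel $W$, with $M=1$, and Lemma~\ref{lem:second} to the kernel $L_n$.

For the upper bound, suppose that $m>0$ and let $k=\lceil2\log d/(mp)\rceil$. By Lemma~\ref{lem:excess},
\[
\Pr[Z\ge k]\le\Bigl(\frac{en}k\Bigr)^ke^{-p(mk^2-k)/2}\le\Bigl(\frac{e^2}{kp}\Bigr)^k\longrightarrow0\;.
\]

For the lower bound, fix $0<c<2/m$ and let $k=\lceil c\log d/p\rceil$. Then $k\to\infty$ and $k/n=O(\log d/d)$. Choose $\eps\in(0,\frac12)$ and $\beta$ with $c(\frac m2+2\eps)<\beta<1$, and a bounded density $h$ with $I(h)\le m+\eps^3$. By Lemma~\ref{lem:light}, a sample of $k$ points from $h$ is $(\beta\log d)$-light with respect to $L_n$ with probability at least $\frac12$. Lemma~\ref{lem:second} now gives
\[
\Pr[Z\ge k]\ge\tfrac14\exp\bigl(-O(kd^{\beta-1}\log d)\bigr)=e^{-o(k)}\;.
\]

Generate the graph from $n$ independent variables. The $i$-th consists of $x_i$ and independent uniform numbers $u_{ji}\in[0,1]$ for $j<i$, and $ji$ is an edge when $u_{ji}<pW(x_j,x_i)$. The $i$-th variable affects only edges at $i$, and an independent set is certified by the variables of its own vertices. So~\eqref{eq:Talagrand} applies, and $\Pr[Z\le(1-\delta)k]\le e^{-\delta^2k/4+o(k)}\to0$ for every fixed $\delta>0$. As $c<2/m$ was arbitrary, the theorem follows.
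\end{proof}

\end{document}
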